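\documentclass[a4paper,10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}[section]
\title{Gr\"unbaum's conjecture on affine invariant points via weighted centroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem, conjectured by B. Gr\"unbaum and first proved by O. Mordhorst, that every point fixed by the affine symmetries of a convex body is the value of an affine invariant point at that body. The proof consists in adding mass near the given point and taking the centroid. It needs no Haar measure, no John ellipsoid and no extension or slice theorem.
\end{abstract}

\section{Introduction}
B. Gr\"unbaum \cite{Gruenbaum} proposed to study the symmetries of a convex body through the points that can be attached to it in a natural way. Write \(\mathcal{K}_d\) for the space of convex bodies in \(\mathbb{R}^d\) with the Hausdorff distance, and \(\mathcal{AT}\) for the group of invertible affine maps of \(\mathbb{R}^d\). A continuous map \(p:\mathcal{K}_d\rightarrow\mathbb{R}^d\) is called an \emph{affine invariant point} if
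\[
p(T(C))=T(p(C))\qquad\text{for all }C\in\mathcal{K}_d,\ T\in\mathcal{AT}.
\]
The basic example is the centroid \(g\). Gr\"unbaum asked whether the sets
\begin{align*}
\mathfrak{P}_d(K)&=\{p(K): p\text{ is an affine invariant point}\},\\
\mathfrak{F}_d(K)&=\{x\in\mathbb{R}^d: Tx=x\text{ for all }T\in\mathcal{AT}\text{ with }T(K)=K\}
\end{align*}
always coincide. O. Mordhorst \cite[Theorem 1.1]{Mordhorst} showed that they do, and our aim is a simpler proof of this result.

\begin{thm}\label{Main}
The equality \(\mathfrak{P}_d(K)=\mathfrak{F}_d(K)\) holds for all \(K\in\mathcal{K}_d\).
\end{thm}

Before \cite{Mordhorst}, P. Kuchment \cite{Kuchment} had settled the analogous question for similarities, and M. Meyer, C. Sch\"utt and E. Werner \cite{AIP} the case \(\dim\mathfrak{P}_d(K)=d-1\). We know of three approaches to the full theorem. Mordhorst, building on Kuchment's ideas, reduces to the John position, extends a map from an orbit by the Tietze--Urysohn theorem, and averages over \(O(d)\). N. Jonard-P\'erez \cite{JP} (see \cite{JP2} for generalizations) gives a short deduction from two substantial results: the action of \(\mathcal{AT}\) on \(\mathcal{K}_d\) is proper \cite{AJP}, and by the slice theorem of R. Palais \cite{Palais} each orbit is then an equivariant neighbourhood retract. I. Iurchenko \cite{Iurchenko} averages the images of a point over the volume preserving affine group, weighted by high powers of an intersection volume. As this group is not compact, he has to prove convergence of the integrals by estimating singular values and the growth of the Haar measure, and then to determine their asymptotics.

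The proof below neither extends a map from an orbit nor integrates over a group. Given \(x_0\in\mathfrak{F}_d(K)\cap K\), we put extra mass at those points \(x\) of a body \(C\) for which some affine image of the pair \((C,x)\) is close to \((K,x_0)\). The centroid of the resulting mass distribution is an affine invariant point. For \(C=K\), all the extra mass lies near \(x_0\), because no symmetry of \(K\) moves \(x_0\).

Several ingredients have precedents. Centroids of invariantly defined parts of a body are used in \cite{AIP} to place affine invariant points near chosen locations. The observation that it suffices to approximate \(x_0\), because \(\mathfrak{P}_d(K)\) is an affine subspace, is used in \cite{Iurchenko}. Our way of comparing pairs is modelled on the Banach--Mazur distance, and the compactness argument in Lemma \ref{Distance} is an elementary counterpart of the properness used in \cite{JP}.

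\subsection{Organisation of the paper}
Section 2 fixes notation and recalls basic properties of the Hausdorff distance. Section 3 contains the whole proof of Theorem \ref{Main}. In Section 4, the same construction yields two refinements from \cite{Mordhorst}.

\section{Preliminaries}
Convex bodies are compact convex sets with interior points. We write \(\|\cdot\|\) for the euclidean norm and \(B_2^d\) for its closed unit ball. The Hausdorff distance \(d_H(C,C')\) of two non-empty compact convex sets is the least \(r\geq 0\) with \(C\subseteq C'+rB_2^d\) and \(C'\subseteq C+rB_2^d\). Let \(\mathcal{A}\) be the finite dimensional vector space of all affine maps \(\mathbb{R}^d\rightarrow\mathbb{R}^d\), singular ones included. The set \(A(C)\) depends continuously on \((A,C)\in\mathcal{A}\times\mathcal{K}_d\).

For \(C,C'\in\mathcal{K}_d\), a comparison of support functions shows that
\begin{equation}\label{Ball}
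z+2rB_2^d\subseteq C\ \text{ and }\ d_H(C,C')\leq r\quad\Longrightarrow\quad z+rB_2^d\subseteq C'.
\end{equation}
Thus, if \(C_n\rightarrow C\), each interior point of \(C\) eventually lies in \(C_n\). Each point outside \(C\) eventually lies outside \(C_n\), and \(\partial C\) is a null set, so \(\mathbf{1}_{C_n}\rightarrow\mathbf{1}_C\) almost everywhere.

Affine combinations of affine invariant points are affine invariant points. Hence \(\mathfrak{P}_d(K)\), like \(\mathfrak{F}_d(K)\), is an affine subspace of \(\mathbb{R}^d\), and in particular it is closed. If \(T(K)=K\), then \(T(p(K))=p(T(K))=p(K)\), which gives \(\mathfrak{P}_d(K)\subseteq\mathfrak{F}_d(K)\).

\begin{defn}
A function \(w:\mathcal{K}_d\times\mathbb{R}^d\rightarrow\mathbb{R}\) is invariant if \(w(T(C),Tx)=w(C,x)\) for all \(C\in\mathcal{K}_d\), \(x\in\mathbb{R}^d\) and \(T\in\mathcal{AT}\).
\end{defn}

\section{Proof of Gr\"unbaum's conjecture}
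The usual proof that the centroid is an affine invariant point allows for a weight.

\begin{lem}\label{Centroid}
If \(w\) is positive, continuous and invariant, then
\[
g_w(C)=\frac{\int_C x\,w(C,x)\,\mathrm{d}x}{\int_C w(C,x)\,\mathrm{d}x}
\]
is an affine invariant point.
\end{lem}
\textit{Proof.} Substitute \(x=Ty\) in \(g_w(T(C))\). The Jacobian cancels and affine maps commute with averages, so \(g_w(T(C))=T(g_w(C))\). If \(C_n\rightarrow C\), then all these bodies lie in one closed ball \(B\), and \(w\) is bounded on the compact set \(\{C,C_1,C_2,\dots\}\times B\). Dominated convergence gives \(g_w(C_n)\rightarrow g_w(C)\).
\hfill\(\Box\)

\medskip
Next, we find an invariant function which singles out a given fixed point.

\begin{lem}\label{Distance}
Let \(K\in\mathcal{K}_d\) and \(x_0\in\mathfrak{F}_d(K)\). The minimum
\[
\rho(C,x)=\min_{A\in\mathcal{A}}\Big(d_H(A(C),K)+\|Ax-x_0\|\Big)
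\]
exists and defines a continuous invariant function. Moreover, \(\rho(K,x)=0\) if and only if \(x=x_0\).
\end{lem}
\textit{Proof.} The constant map \(A\equiv x_0\) gives the value \(R=d_H(\{x_0\},K)\), so only maps with \(A(C)\subseteq K+RB_2^d\) need be considered. By (\ref{Ball}), every convex body has a neighbourhood \(U\) in \(\mathcal{K}_d\) whose members contain a common ball \(D\). For \(C\in U\) we may therefore restrict \(A\) to
\[
\{A\in\mathcal{A}: A(D)\subseteq K+RB_2^d\}.
\]
This set does not depend on \((C,x)\). It is compact, being closed and bounded for the norm \(\max_{y\in D}\|Ay\|\) on \(\mathcal{A}\). The minimum of a jointly continuous function over a fixed compact set exists and is continuous in the remaining variables. So \(\rho\) is well-defined and continuous. It is invariant because \(A\mapsto A\circ T\) is a bijection of \(\mathcal{A}\) for each \(T\in\mathcal{AT}\).

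The identity map shows that \(\rho(K,x_0)=0\). Conversely, if \(\rho(K,x)=0\), then \(A(K)=K\) and \(Ax=x_0\) for some \(A\in\mathcal{A}\). As \(K\) has interior points, \(A\) is invertible. Thus \(A^{-1}\) is a symmetry of \(K\), and \(x=A^{-1}x_0=x_0\).
\hfill\(\Box\)

\medskip\noindent
\textit{Proof of Theorem \ref{Main}.} First let \(x_0\in\mathfrak{F}_d(K)\cap K\), take \(\rho\) from Lemma \ref{Distance}, and fix \(\delta>0\). By compactness there is an \(\varepsilon>0\) such that \(\rho(K,x)\geq\varepsilon\) for all \(x\in K\) with \(\|x-x_0\|\geq\delta\). Put
\[
\varphi=\max(\varepsilon-\rho,\,0).
\]
Then \(\varphi(K,\cdot)\) vanishes at all such \(x\). It is positive near \(x_0\), so \(\int_K\varphi(K,x)\,\mathrm{d}x>0\). For \(t>0\), Lemma \ref{Centroid} applies to \(w=t+\varphi\), and
\begin{equation}\label{Estimate}
\|g_w(K)-x_0\|
\leq\frac{\int_K\|x-x_0\|\,(t+\varphi(K,x))\,\mathrm{d}x}{\int_K\varphi(K,x)\,\mathrm{d}x}
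\leq t\,\frac{\int_K\|x-x_0\|\,\mathrm{d}x}{\int_K\varphi(K,x)\,\mathrm{d}x}+\delta.
\end{equation}
This is less than \(2\delta\) for small \(t\). Since \(\delta\) was arbitrary and \(\mathfrak{P}_d(K)\) is closed, \(x_0\in\mathfrak{P}_d(K)\).

The affine subspace \(\mathfrak{F}_d(K)\) contains the interior point \(g(K)\) of \(K\), so it is the affine hull of \(\mathfrak{F}_d(K)\cap K\). Hence \(\mathfrak{F}_d(K)\subseteq\mathfrak{P}_d(K)\). The reverse inclusion was noted in Section 2.
\hfill\(\Box\)

\section{Proper points and several prescribed values}
An affine invariant point is \emph{proper} if \(p(C)\in\mathrm{int}(C)\) for all \(C\in\mathcal{K}_d\). Each \(g_w\) is proper. Indeed, a non-constant affine function that is non-negative on \(C\) has a positive weighted mean over \(C\), so no hyperplane separates \(g_w(C)\) from \(\mathrm{int}(C)\). This leads to the following statement, which contains Corollary 4.1 and Proposition 6.1 of \cite{Mordhorst}.

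\begin{cor}
Suppose that none of \(K_1,\dots,K_m\in\mathcal{K}_d\) is an affine image of another, and that \(x_i\in\mathfrak{F}_d(K_i)\) for all \(i\). Then some affine invariant point \(p\) satisfies \(p(K_i)=x_i\) for all \(i\). If \(x_i\in\mathrm{int}(K_i)\) for all \(i\), then \(p\) can be chosen proper.
\end{cor}
\textit{Proof.} The set \(Q\) of tuples \((p(K_1),\dots,p(K_m))\) with \(p\) proper is a convex subset of \(X=\prod_i(\mathfrak{F}_d(K_i)\cap K_i)\). We claim that it is dense in \(X\). Given \((y_1,\dots,y_m)\in X\) and \(\delta>0\), construct \(\rho_i\), \(\varepsilon_i\) and \(\varphi_i\) from \((K_i,y_i)\) as in Section 3. For \(j\neq i\), the function \(\rho_i(K_j,\cdot)\) has no zero, since no affine map sends \(K_j\) onto \(K_i\). After decreasing \(\varepsilon_i\), we therefore have \(\varphi_i(K_j,\cdot)=0\) on \(K_j\) for all \(j\neq i\). For \(w=t+\varphi_1+\dots+\varphi_m\) and small \(t>0\), estimate (\ref{Estimate}) gives \(\|g_w(K_i)-y_i\|<2\delta\) for all \(i\). This proves the claim.

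A convex set contains the relative interior of its closure \cite[Theorem 6.3]{Rockafellar}. Hence \(Q\) contains \(\prod_i(\mathfrak{F}_d(K_i)\cap\mathrm{int}(K_i))\), which is the second assertion. The affine hull of this product is \(\prod_i\mathfrak{F}_d(K_i)\), so the first assertion follows by taking affine combinations.
\hfill\(\Box\)

\end{document}
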